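\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}
\newtheorem{Ex}{Example}
\newtheorem{CEx}{Counter Example}
\newtheorem{Observ}{Observation}
\newtheorem{Quest}{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\rk}{rk}

\title{Operations that preserve Manin matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two of the main theorems of Chervov, Falqui and Rubtsov say that inversion and
Schur complementation take Manin matrices to Manin matrices. We find all
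operations with this property that are given by noncommutative power series with
a nondegenerate linear part, for matrices of all sizes. Every rational one is a
Schur complement $D+AZ(1-CZ)^{-1}B$ followed by a conjugation. The same holds
without rationality when $B$ has rank at least three. In rank two there is in
addition an infinite-dimensional family of non-rational operations, which we
construct by Birkhoff factorization, and there is nothing else.
We also prove the Schur complement theorem over an arbitrary ring under
hypotheses on the pivot block alone. The inverse of a Manin matrix turns out to
be a Manin matrix exactly when the determinant is invertible, and we show by an
example that this can fail.
\end{abstract}

\tableofcontents

\section{Introduction}

Commutation relations among the entries of a matrix are usually lost when one
applies a nonlinear function to the matrix. Manin's relations \cite{Manin}
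survive some such functions.

\begin{Def}
A rectangular matrix $M$ over an associative unital ring is a \emph{Manin matrix}
if the entries of each column commute and
\begin{equation}\label{manin}
[M_{ij},M_{kl}]=[M_{kj},M_{il}]\qquad\text{for all } i,j,k,l .
\end{equation}
\end{Def}

Chervov, Falqui and Rubtsov \cite[Theorems 1 and 2]{CFR} showed that inverses and
Schur complements of Manin matrices are Manin matrices (we return to the exact
hypotheses in Section \ref{s:schur}). They also pointed out that the powers $M^k$
are in general not. We strengthen these two theorems to a necessary and
sufficient condition.

Let $\cM=\bigoplus_d\cM_d$ be the $\CC$-algebra generated by the entries of an
$n\times m$ matrix $Z$ subject only to (\ref{manin}), graded by $\deg Z_{ij}=1$.
Put $\hM=\prod_d\cM_d$.

\begin{Def}
An \emph{operation} from $n\times m$ to $p\times q$ Manin matrices is a
$p\times q$ Manin matrix $F$ over $\hM$. It is \emph{rational} if its entries are
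obtained from scalars and the $Z_{ij}$ by finitely many additions,
multiplications and inversions in $\hM$. It is \emph{degenerate} if all entries
of its linear part commute, or if all rows of its linear part are scalar
multiples of a single row.
\end{Def}

In other words, an operation is a matrix $F$ of noncommutative power series such
that $F(tM)$ is a Manin matrix for every Manin matrix $M$, where $t$ is a formal
parameter. A rational formula that preserves Manin matrices and is defined at some
scalar matrix $M_0$ becomes an operation on putting $M=M_0+Z$.

The two kinds of degeneracy come from two trivial sources of Manin matrices. Any
matrix of power series in the entries of one column of $Z$ is an operation, and so
is any matrix over $\hM$ with equal rows.

\subsection{Results and organization of the paper}

\begin{Th}[Main theorem]\label{main}
Let $F$ be a nondegenerate operation with constant term $D$. Its linear part is
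$AZB$ for some scalar matrices $A,B$ of rank at least $2$. Fix such $A$ and $B$.
\begin{enumerate}
\item If $\rk B\ge3$, there are a unique scalar $m\times n$ matrix $C$ and a
unique element $g\in\hM$ with constant term $1$ such that
\begin{equation}\label{form1}
F=D+g\,AZ(1-CZ)^{-1}B\,g^{-1}.
\end{equation}
\item If $\rk B=2$, fix a factorization $B=B_1B_2$ with factors of sizes
$m\times2$ and $2\times q$. There are unique $C,g$ as above and a unique series
$h$ of the form (\ref{hseries}) such that
\begin{equation}\label{form2}
F=D+g\,A\,\Phi_h\big(Z(1-CZ)^{-1}B_1\big)B_2\,g^{-1}.
\end{equation}
Here $\Phi_h$ is the dressing operation of Section \ref{s:dress}, and $\Phi_0$ is
the identity.
\item If $F$ is rational and $\rk B=2$, then $h=0$. Thus {\bf every}
nondegenerate rational operation has the form (\ref{form1}).
\end{enumerate}
Conversely, (\ref{form1}) and (\ref{form2}) are operations for all values of the
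parameters.
\end{Th}

The matrix $D+AZ(1-CZ)^{-1}B$ is the Schur complement of the upper left block of
\begin{equation}\label{block}
\begin{pmatrix}1-CZ&-B\\ AZ&D\end{pmatrix}.
\end{equation}
The inverse of $1+Z$ is the case $D=B=1$, $A=C=-1$.

The material is arranged as follows.
\begin{itemize}
\item Section \ref{s:warm}: $2\times2$ examples, among them a two-sided invertible
Manin matrix whose inverse is not a Manin matrix.
\item Section \ref{s:schur}: the Schur complement theorem with hypotheses on the
pivot only, and the exact condition for $M^{-1}$ to be a Manin matrix.
\item Section \ref{s:dress}: the operations $\Phi_h$.
\item Section \ref{s:column}: a basis of $\cM$ adapted to commutators with one
column. This is the main tool.
\item Section \ref{s:class}: parts 1 and 2 of Theorem \ref{main}.
\item Section \ref{s:rat}: part 3 of Theorem \ref{main}.
\end{itemize}

\subsection{Context, history and related works}

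The theorems on inverses and Schur complements were announced in \cite{CF}, after
partial results of Konvalinka \cite{Ko}. Chervov, Falqui, Rubtsov and Silantyev
\cite[Section 4]{CFRS} proved $q$-analogues. For the inverse they assume that the
determinant is invertible as well as the matrix. For Schur complements they assume
this of the matrix and of both diagonal blocks. Jing, Liu and Zhang extended the
accompanying minor identities to multiparameter and super Manin matrices
\cite{JLZ1,JLZ2}. These works vary the relations and keep the operations. We keep
the relations and determine the operations, and we know of no earlier result of
this kind for Manin matrices.

The algebra $\hM$ governs noncommutative deformations of a linear subspace of a
projective space. It is the completed local ring of the noncommutative
Grassmannian; see Efimov, Lunts and Orlov \cite{ELO} and Kawamata \cite{Ka}.
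Kawamata glues the $2\times2$ charts by linear fractional maps. Theorem \ref{main}
gives all formal changes of coordinates (Corollary \ref{aut}).

The closest commutative result is due to Neretin \cite{Ne}, who characterized the
generalized linear fractional maps of Krein and Shmul'yan by geometric conditions
in the spirit of Liouville's theorem. Neither $g$ nor $h$ is visible when the
entries commute. On the noncommutative side, Herscovich and Solotar \cite{HS}
computed the outer derivations of the Yang--Mills algebras, a problem analogous to
the linearized one of Section \ref{s:class}.

Several of our methods are borrowed. The $2\times2$ Manin relations are the
self-dual Yang--Mills equations (compare \cite{CD}), and treating them one
commuting pencil at a time is Ward's twistor method \cite{Wa}. The construction of
$\Phi_h$ is the factorization method of integrable systems \cite{RS,UN}, carried
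out in $\hM$. What is new is that these constructions give every nondegenerate
operation. A basis of $\cM$ described by forbidden pairs was given by Foata and
Han \cite{FH}; ours uses a different, infinite, alphabet.

\subsection{Remarks on notation}

We write $\det M=\sum_\sigma(-1)^\sigma M_{\sigma(1)1}\cdots M_{\sigma(n)n}$.
A bar denotes the image in the abelianization, which for $\cM$ is the polynomial
ring in the $\bar Z_{ij}$. We write $\CC[u]_d$ for the forms of degree $d$ in a
column $u$ of $n$ commuting variables. The commutator of an element and a matrix
is taken entrywise.

By polarization, a matrix $M$ over a $\CC$-algebra is a Manin matrix if and only
if {\bf the entries of $Mv$ commute for every scalar vector $v$}. Hence $D+AMB$ is
a Manin matrix for scalar $A,B,D$. In particular $Z\mapsto Z_0+G_1ZG_2$ defines an
automorphism of $\cM$ for scalar $Z_0$ and invertible scalar $G_1,G_2$. By a
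\emph{change of bases} we mean such an automorphism with $Z_0=0$, together with
invertible scalar row operations on the matrices under consideration.

\section{Warm-up: $2\times2$ examples}\label{s:warm}

Two phenomena can already be seen for
$M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, where the relations
are $[a,c]=[b,d]=0$ and $[a,d]=[c,b]$.

\begin{Observ}[A flow on Manin matrices]\label{flow}
Let $P$ be a polynomial in $a,c$ and let $\epsilon^2=0$. Then
\[
\begin{pmatrix}a+\epsilon[P,b]&b\\ c+\epsilon[P,d]&d\end{pmatrix}
\]
is a Manin matrix. Indeed, the coefficients of $\epsilon$ in the relations are
\[
[a,[P,d]]-[c,[P,b]]=[P,[a,d]-[c,b]]=0,\qquad
[[P,b],d]-[[P,d],b]=[P,[b,d]]=0 .
\]
For $P=a$ this is an infinitesimal conjugation. For $P=a^2$ it is the first term
of one of the operations $\Phi_h$.
\end{Observ}

\begin{CEx}\label{cex}
There is a $\CC$-algebra over which some two-sided invertible $2\times2$ Manin
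matrix has an inverse that is not a Manin matrix.
\end{CEx}

\begin{proof}
Take five generators $\delta,N_{11},N_{12},N_{21},N_{22}$, put
\[
N=\begin{pmatrix}N_{11}&N_{12}\\N_{21}&N_{22}\end{pmatrix},\qquad
M=\begin{pmatrix}a&b\\c&d\end{pmatrix}
 =\begin{pmatrix}\delta N_{22}&-\delta N_{12}\\-\delta N_{21}&\delta N_{11}\end{pmatrix},
\]
and impose the eight relations $MN=NM=1$. Then
\[
\begin{pmatrix}da-bc&db-bd\\ac-ca&ad-cb\end{pmatrix}
=\begin{pmatrix}d&-b\\-c&a\end{pmatrix}M=\delta NM
=\begin{pmatrix}\delta&0\\0&\delta\end{pmatrix},
\]
so $M$ is a Manin matrix.

Order words by length and then lexicographically, with
$N_{12}>N_{11}>N_{22}>N_{21}>\delta$. Put $E=MN-1$ and $E'=NM-1$ in the free
algebra. Up to sign, the leading word of $E_{ij}$ is $M_{i2}N_{2j}$, of the form
$\delta N_{1k}N_{2j}$. The leading word of $E'_{ij}$ is $N_{i2}M_{2j}$, of the form
$N_{i2}\delta N_{k1}$. These eight words are distinct, and their only overlaps are
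$M_{i2}N_{22}M_{2j}$ and $N_{i2}M_{22}N_{2j}$. The identity $EM=ME'$ gives
\[
E_{i2}M_{2j}-M_{i2}E'_{2j}=M_{i1}E'_{1j}-E_{i1}M_{1j},
\]
and every word on the right is smaller than $M_{i2}N_{22}M_{2j}$. So overlaps of
the first kind are resolvable relative to the order. The identity $E'N=NE$ does
the same for the second kind. By the diamond lemma \cite{Be}, the words containing
no leading word form a basis. All words of length $2$ are among them, so
$N_{11}N_{21}\ne N_{21}N_{11}$.
\end{proof}

\section{Schur complements and inverses over an arbitrary ring}\label{s:schur}

In this section $\cK$ is any associative unital ring. Formula (\ref{minors}) below
comes from the column operation argument of \cite[Section 5.1]{CFR}. We use it to
obtain the Manin property directly, without inverting the whole matrix.

\begin{Th}\label{schur}
Let $\left(\begin{smallmatrix}P&Q\\R&S\end{smallmatrix}\right)$ be a rectangular
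Manin matrix over $\cK$, with $P$ of size $k\times k$. Suppose $Q=PX$ for some
matrix $X$, as happens when $P$ has a right inverse. Put $T=S-RX$. For every
increasing sequence $I$ of rows of $T$ and every sequence $J$ of columns of the
same length,
\begin{equation}\label{minors}
\det\begin{pmatrix}P&Q_J\\R_I&S_{IJ}\end{pmatrix}=\det P\cdot\det T_{IJ}.
\end{equation}
If $(\det P)x=0$ implies $x=0$ in $\cK$, then $T$ is a Manin matrix.
\end{Th}

\begin{proof}
Discard the rows of $R,S$ outside $I$. Multiply the matrix on the left by a row
$(\psi,\psi')$ of Grassmann variables commuting with $\cK$, and call the resulting
entries $\theta_1,\dots,\theta_k,\eta_1,\eta_2,\dots$. Manin's relations say that
these anticommute and have square zero. Put $\Theta=\theta_1\cdots\theta_k$ and
\[
\tau_j=\eta_j-\sum_i\theta_iX_{ij}=\sum_i\psi'_iT_{ij}.
\]
Since $\Theta\theta_i=0$, we have $\Theta\tau_j=\Theta\eta_j=(-1)^k\eta_j\Theta$.
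Repeating this gives
$\Theta\tau_{j_1}\cdots\tau_{j_s}=\Theta\eta_{j_1}\cdots\eta_{j_s}$, which is
(\ref{minors}).

The left side of (\ref{minors}) is alternating in $J$. For $I=(i,i')$ it follows
that $\det P$ annihilates
\[
\det T_{I,(j,j)}=[T_{ij},T_{i'j}]\quad\text{and}\quad
\det T_{I,(j,l)}+\det T_{I,(l,j)}=[T_{ij},T_{i'l}]-[T_{i'j},T_{il}].\qedhere
\]
\end{proof}

\begin{Cor}\label{inverse}
For a two-sided invertible Manin matrix $M$ over $\cK$ the following are
equivalent: (a) $M^{-1}$ is a Manin matrix; (b) $\det M$ is invertible;
(c) $(\det M)x=0$ implies $x=0$.
\end{Cor}

\begin{proof}
Apply Theorem \ref{schur} to
$\left(\begin{smallmatrix}M&1\\-1&0\end{smallmatrix}\right)$. Its determinant is
$1$ and $T=M^{-1}$. So (c) implies (a), and in all cases
$\det M\cdot\det M^{-1}=1$. Under (a) we may exchange $M$ and $M^{-1}$, which gives
(b). Clearly (b) implies (c).
\end{proof}

\begin{Rem}
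Theorem 1 of \cite{CFR} is stated without a condition on $\det M$, although its
proof uses $(\det M)^{-1}$. Counter Example \ref{cex} shows that the condition,
which is present in \cite{CFRS}, cannot be omitted. By the proof above it is
automatic in every ring where $xy=1$ implies $yx=1$.
\end{Rem}

\begin{Cor}\label{lf}
Formula (\ref{form1}) always defines an operation.
\end{Cor}

\begin{proof}
The matrix (\ref{block}) is a Manin matrix, and $1-CZ$ and its determinant are
invertible over $\hM$. Apply Theorem \ref{schur} and conjugate by $g$.
\end{proof}

\section{Dressing of Manin matrices with two columns}\label{s:dress}

Here we integrate the flows of Observation \ref{flow} and their higher analogues.
The parameter is a formal series
\begin{equation}\label{hseries}
h(\la,u)=\sum_{d\ge2}h_d(\la,u),\qquad
h_d(\la,u)=\sum_{j=1}^{d-1}\la^{-j}h_{dj}(u),\qquad h_{dj}\in\CC[u]_d .
\end{equation}
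We work in the ring $\prod_d\cM_d[\la,\la^{-1}]$, and write $Y_-$ for the part of
an element $Y$ that carries negative powers of $\la$.

Let $W$ be an $n\times2$ Manin matrix over $\hM$ with zero constant term and
columns $a,b$. The entries of $z(\la)=a+\la b$ commute. Hence
$G=\exp h(\la,z(\la))$ is defined and commutes with them. There are unique
elements $G^\pm$ with degree zero component $1$ such that
\begin{equation}\label{birk}
G^-G=G^+,\qquad (G^-)_-=G^--1,\qquad (G^+)_-=0 .
\end{equation}
Indeed, in degree $d\ge1$ these conditions amount to the recursion
\begin{equation}\label{rec}
G^-_d=-\Big(G_d+\sum_{0<i<d}G^-_iG_{d-i}\Big)_- .
\end{equation}

\begin{Prop}\label{dress}
We have $G^-z(\la)(G^-)^{-1}=a'+\la b'$ with columns $a',b'$ over $\hM$. The matrix
$\Phi_h(W)=(a',b')$ is a Manin matrix.
\end{Prop}

\begin{proof}
Since $G$ commutes with $z(\la)$, we have
$G^-z(\la)(G^-)^{-1}=G^+z(\la)(G^+)^{-1}$. The left side contains only powers
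$\la^k$ with $k\le1$, and the right side only powers with $k\ge0$. The entries of
$a'+\la b'$ commute because those of $z(\la)$ do.
\end{proof}

Together with Corollary \ref{lf} this proves the converse statement of Theorem
\ref{main}. By the uniqueness in (\ref{birk}), the construction commutes with the
substitution for $Z$ of any Manin matrix of series with zero constant term.

\begin{Ex}
For $h=\la^{-1}u_ku_l$ we get $b'=b$ and $a'_i=a_i-[a_ka_l,b_i]+\cdots$.
\end{Ex}

\section{Commutators with one column}\label{s:column}

This section describes the first order deformations of one commuting column inside
$\cM$. Throughout, $n,m\ge2$.

\begin{Th}\label{local}
Let $a=Zv$ with $0\ne v\in\CC^m$, and let $A$ be a scalar $p\times n$ matrix of
rank at least $2$.
\begin{enumerate}
\item An element $g\in\cM$ satisfies $[g,Aa]=0$ if and only if
$g\in\CC[a]=\CC[a_1,\dots,a_n]$.
\item Let $e\ge1$, and let $Y\in(\cM_e)^p$ satisfy
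\begin{equation}\label{cocycle}
[(Aa)_i,Y_k]=[(Aa)_k,Y_i]\qquad\text{for all }i,k.
\end{equation}
Then $Y=[g,Aa]+f(a)+AZ\,w(a)$ for some $g\in\cM_{e-1}$, $f\in(\CC[u]_e)^p$ and
$w\in(\CC[u]_{e-1})^m$.
\end{enumerate}
\end{Th}

In words: one may conjugate the column, add functions of its own entries, or move
the vector $v$. The proof is in Section \ref{ss:free}. After a change of bases we
may assume that $a_i=Z_{i1}$. We write $\pa_i=[a_i,\,\cdot\,]$; these derivations
commute.

\subsection{A basis adapted to the first column}

A \emph{letter} is a pair $(\mu,c)$, where $\mu\ne1$ is a monomial in commuting
variables $x_1,\dots,x_n$ and $2\le c\le m$. Its degree is $\deg\mu$. The letter
$(x_i\mu',c)$ stands for the element $\mu'(\pa_1,\dots,\pa_n)Z_{ic}$ of $\cM$. This
is well defined because $\pa_jZ_{ic}=\pa_iZ_{jc}$ by (\ref{manin}). Thus
$\pa_i(\mu,c)=(x_i\mu,c)$.

A \emph{word} stands for the product of its letters. Its \emph{length} is the
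number of letters, that is, its degree in the columns $2,\dots,m$; this is a second
grading of $\cM$. Moving the $a_i$ to the right, we see that the words generate
$\cM$ as a right $\CC[a]$-module.

Write $\langle\mu(x)\nu(y)\rangle_{cc'}=(\mu,c)(\nu,c')$ and extend by linearity.
On such expressions $\pa_i$ acts as multiplication by $x_i+y_i$. Applying the
$\pa$'s to the relation $[Z_{ic},Z_{jc'}]=[Z_{jc},Z_{ic'}]$ gives
\begin{equation}\label{rel}
\langle P\rangle_{cc'}+\langle P\rangle_{c'c}=0,\qquad
P=\kappa(x+y)\,(x_iy_j-x_jy_i),
\end{equation}
for every monomial $\kappa$ evaluated at $x+y$.

Let $\max\mu$ be the largest index of a variable dividing $\mu$.

\begin{Def}
A pair $(\mu,c)(\nu,c')$ is \emph{bad} if
\[
c\ge c',\qquad \mu=x_1^kx_i\ \text{ for some }k\ge0,\ i\ge1,\qquad
x_1\nmid\nu,\qquad\max\nu>\max\mu .
\]
A word is \emph{good} if no two adjacent letters form a bad pair.
\end{Def}

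Give $x_1$ the weight $1$, and $x_i$ the weight $-i$ for $i\ge2$. Order the letters
by the weight of $\mu$, breaking ties in any fixed way. Order words of equal length
lexicographically from the left.

\begin{Prop}\label{basis}
The good words form a basis of $\cM$ as a right $\CC[a]$-module. Modulo
(\ref{rel}), every other word is a linear combination of smaller good words of the
same length and degree.
\end{Prop}

\begin{proof}
Given a bad pair, put $j=\max\nu$ and $\kappa=x_1^k\nu/x_j$ in (\ref{rel}). The
polynomial $P$ has exactly one term whose $x$-part has maximal weight. It is found
by taking $x_1$ from each factor $x_1+y_1$, taking $y_l$ from each factor $x_l+y_l$
with $l\ge2$, and taking $x_iy_j$ from the last factor. This term is
$\mu(x)\nu(y)$.

To handle the columns, we specify the tie-breaking rule: among letters of equal
weight we first compare the monomials in a fixed order, and then the indices $c$.
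Since $c\ge c'$, the bad pair is then the largest word in (\ref{rel}), and it has
coefficient $1$ or $2$. Each degree contains finitely many words, so the second
assertion follows. In particular the good words generate $\cM$ over $\CC[a]$.

For independence we compare Hilbert series. The quadratic dual of $\cM$ is the
Segre product $\bigoplus_k\Lambda^k\CC^n\otimes S^k\CC^m$. Segre products and
quadratic duals of Koszul algebras are Koszul, and the Hilbert series of a Koszul
algebra and of its dual satisfy $H(t)H^!(-t)=1$ \cite[Chapters 2 and 3]{PP}. So
\begin{equation}\label{hilb}
H_{\cM}(t)^{-1}=\sum_k(-t)^k\binom nk\binom{m+k-1}{k}.
\end{equation}

Let $\beta_s(t)$ count by degree the words of length $s$ in which all adjacent
pairs are bad, with $\beta_0=1$. The good words are counted by
$\big(\sum_s(-1)^s\beta_s\big)^{-1}$ \cite{CSV}. Indeed, a nonempty word splits
into a good word followed by an all-bad word either in no way, or in two ways with
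opposite signs.

In an all-bad word of length $s\ge2$ the column indices decrease weakly, and the
monomials are $x_1^kx_{i_1},x_{i_2},\dots,x_{i_{s-1}},\nu$, where $x_1\nmid\nu$ and
$i_1<\dots<i_{s-1}<j=\max\nu$. Hence
\[
\beta_s=\binom{m+s-2}{s}\gamma_s,\qquad
\gamma_s=t^s\sum_{j=1}^n\binom{j-1}{s-1}(1-t)^{-j}.
\]
This also holds for $s=1$, and we put $\gamma_0=1$. Summing a geometric progression,
\[
(1-t)^n\sum_{s\ge1}\gamma_s\zeta^{s-1}=\frac{(1+\zeta t)^n-(1-t)^n}{1+\zeta},
\quad\text{so}\quad
(1-t)^n\gamma_s=\sum_{k\ge s}(-1)^{k-s}\binom nk t^k .
\]
The last formula is true for $s=0$ too. Therefore
\[
(1-t)^n\sum_s(-1)^s\beta_s=\sum_k(-t)^k\binom nk\sum_{s=0}^k\binom{m+s-2}{s},
\]
which equals (\ref{hilb}). So in each degree the number of products of a good word
and a monomial in $a$ equals the dimension. These products span, hence they form a
basis.
\end{proof}

The following consequence will be needed in Section \ref{ss:kernel}.

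\begin{Lem}\label{noncomm}
If $\ell\in\cM_1$ and $[\pa_1\ell,\pa_2\ell]=0$, then $\ell$ is a linear
combination of the $a_i$.
\end{Lem}

\begin{proof}
Suppose $\ell$ involves a column $c\ge2$, with coefficients $\xi_i$, and put
$\xi(x)=\sum\xi_ix_i\ne0$. Setting the columns other than $1$ and $c$ equal to
zero, we may assume $m=c=2$. The commutator is then $\langle P_0\rangle_{22}$ with
$P_0=\xi(x)\xi(y)(x_1y_2-x_2y_1)$. By Proposition \ref{basis} it vanishes only if
$P_0$ is a linear combination of the polynomials $P$ of (\ref{rel}). After the
substitution $y=z-x$ all these $P$ are linear in $x$. But $P_0$ acquires the
nonzero cubic part $-\xi(x)^2(x_1z_2-x_2z_1)$.
\end{proof}

\subsection{Proof of Theorem \ref{local}}\label{ss:free}

Let $E_s$ be the span of the words of length $s$. By Proposition \ref{basis},
$\cM=\bigoplus_sE_s\otimes\CC[a]$, and the $\pa_i$ act on the first factor.

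\begin{Lem}\label{free}
For $s\ge2$, the space $E_s$ is a free $\CC[\pa_1,\pa_2]$-module.
\end{Lem}

\begin{proof}
For a word $\mathbf w$ of length $s$, let $L\mathbf w$ be obtained by multiplying
its first monomial by $x_1$, and $R\mathbf w$ by multiplying its last monomial by
$x_2$. Multiplication by $x_1$ raises a letter and multiplication by $x_2$ lowers
it. So the Leibniz rule gives
\begin{equation}\label{lead}
\pa_1^k\pa_2^l\,\mathbf w=L^kR^l\mathbf w+\text{smaller words}.
\end{equation}

Neither $L$ nor $R$ affects whether a word is good. For $L$, a monomial $\mu\ne1$
has the form $x_1^kx_i$ exactly when $x_1\mu$ does, and $\max x_1\mu=\max\mu$. For
$R$, the monomials $\nu$ and $x_2\nu$ are divisible by $x_1$ simultaneously, and
when they are not, $\max x_2\nu=\max\nu$.

Hence every good word is uniquely $L^kR^l\mathbf w_0$, where $\mathbf w_0$ is a
good word lying in the image of neither $L$ nor $R$. By (\ref{lead}) and
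Proposition \ref{basis}, the elements $\pa_1^k\pa_2^l\mathbf w_0$ are related to
the good words by a unitriangular matrix in each degree. So they form a basis.
\end{proof}

By a change of bases we may assume that $Aa=(a_1,\dots,a_\rho,0,\dots,0)^t$ with
$\rho\ge2$. The operator $\pa_1$ is injective on $E_1$, where it is multiplication
by $x_1$. It is injective on $E_s$ for $s\ge2$ by Lemma \ref{free}. So
$\ker\pa_1=\CC[a]$, which proves part 1.

In part 2, for $i>\rho$ condition (\ref{cocycle}) gives $\pa_1Y_i=0$, so $Y_i$ can
be included in $f(a)$. For $i,k\le\rho$ it reads $\pa_iY_k=\pa_kY_i$. We treat each
length separately.

\emph{Length $0$.} This component is of the form $f(a)$.

\emph{Length $1$.} For each $c\ge2$ we have polynomials $Y_i(x)$ with coefficients
in $\CC[a]$, such that $x_iY_k=x_kY_i$. Since $\rho\ge2$, there is one polynomial
$U$ with $Y_i=x_iU$ for all $i\le\rho$. The constant term $w_c(a)$ of $U$
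contributes $Z_{ic}w_c(a)$. The rest of $U$ is an element $U'\in\cM$, and it
contributes $\pa_iU'$.

\emph{Length at least $2$.} In a free $\CC[\pa_1,\pa_2]$-module, $\pa_1Y_2=\pa_2Y_1$
implies $Y_1=\pa_1U$ and $Y_2=\pa_2U$ for some $U$. For the other $i\le\rho$ we get
$\pa_1(Y_i-\pa_iU)=0$, so $Y_i=\pa_iU$.

Since $\pa_iU=[-U,a_i]$, adding the three cases proves part 2. \qed

\section{Classification of operations}\label{s:class}

We apply Theorem \ref{local} to all the columns $Fv$ and study the dependence on
$v$. The following standard fact is used several times.

\begin{Lem}\label{reg}
Let $T(v)$ be a linear map between finite-dimensional spaces and $Y(v)$ a vector,
both polynomial in $v\in\CC^q$. Suppose that on a Zariski open set $\Omega$ the
equation $T(v)X=Y(v)$ has exactly one solution. Then the solution is regular on
$\Omega$. If $\Omega$ is the complement of a subspace of codimension at least $2$,
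the solution is polynomial.
\end{Lem}

\begin{proof}
Near each point use Cramer's rule with a nonvanishing maximal minor. A rational
function with no poles in codimension one is a polynomial.
\end{proof}

\subsection{The linear part}

\begin{Lem}\label{linear}
The linear part $F_1$ of a nondegenerate operation is $AZB$ with
$\rk A\ge2$ and $\rk B\ge2$.
\end{Lem}

\begin{proof}
Suppose that $\sum\xi_{ic}Z_{ic}$ and $\sum\eta_{ic}Z_{ic}$ commute and are
linearly independent. Substitute the Manin matrix $Z_{ic}=u_it_c$, with scalars
$u_i$ and free noncommuting $t_c$. The linear forms $\xi_c=\sum_i\xi_{ic}u_i$ and
$\eta_c=\sum_i\eta_{ic}u_i$ then satisfy $\xi_c\eta_{c'}=\xi_{c'}\eta_c$. If two of
the $\xi_c$ were independent, unique factorization would make $\eta$ a multiple of
$\xi$. So $\xi$, and likewise $\eta$, has rank one. The same equation now shows
that both elements are combinations of the entries of one column $Zy$.

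The matrix $F_1$ is a Manin matrix, so the entries of $F_1v$ commute. By the above,
for each $v$ either $F_1v$ is a scalar column times one element of $\cM_1$, or
$F_1v=A'Zy$ for some $A'$ and $y$. That is, $F_1v$ is a decomposable tensor in
$\CC^p\otimes\cM_1$ or in $\mathrm{Mat}_{p\times n}(\CC)\otimes\CC^m$. Both
conditions are Zariski closed, so one of them holds for all $v$.

In a linear space of decomposable tensors, all elements share the left factor or
all share the right factor. This leaves four cases. A common scalar column makes
the rows of $F_1$ proportional. A common element of $\cM_1$, or a common $y$, makes
its entries commute. So there is a common $A'=A$, and $F_1=AZB$. Finally
$\rk A\le1$ makes the rows proportional, and $\rk B\le1$ makes the entries commute.
\end{proof}

From now on $A$ and $B$ have rank at least $2$, and
$\Omega=\{v\in\CC^q: Bv\ne0\}$.

\subsection{The linear fractional term}

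\begin{Lem}\label{liou}
Let $e\ge2$, and let $Y(v)\in(\cM_e)^p$ be a homogeneous polynomial in $v$ of degree
$\varepsilon\in\{0,1\}$. Suppose $Y(v)$ satisfies (\ref{cocycle}) with $a=ZBv$ for
every $v\in\Omega$. Then there are a scalar matrix $C$ and elements
$g_v\in\cM_{e-1}$ such that
\[
Y(v)=AZCZBv+[g_v,AZBv]\qquad(v\in\Omega).
\]
The matrix $C$ is determined by $\bar Y$, and $C=0$ unless $e=2$ and
$\varepsilon=1$.
\end{Lem}

\begin{proof}
Fix a complement $\mathcal F$ in $(\CC[u]_e)^p$ to the subspace
$\{Au\,s(u):s\in\CC[u]_{e-1}\}$. We have $Aa\,s(a)=AZ\,(Bv\,s(a))$, so Theorem
\ref{local} gives
\[
Y(v)=[g_v,Aa]+f_v(a)+AZ\,w_v(a)\qquad\text{with }f_v\in\mathcal F .
\]

The pair $(f_v,w_v)$ is determined by $\bar Y(v)$. To see this, change bases so that
$a$ is the first column, and suppose $f(\bar a)+A\bar Zw(\bar a)=0$ with
$f\in\mathcal F$. The terms containing a column $c\ge2$ give $w_c=0$. Then
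$f=-Au\,w_1$, which forces $f=0$ and $w_1=0$.

By Lemma \ref{reg}, $f_v$ and $w_v$ are polynomial in $v$. By uniqueness they are
homogeneous in $v$, of degrees $\varepsilon-e$ and $\varepsilon-e+1$. Hence
$f_v=0$. Also $w_v=0$ unless $e=2$ and $\varepsilon=1$, in which case $w_v(u)=Cu$
with $C$ independent of $v$.
\end{proof}

\subsection{Columns without a linear term}\label{ss:kernel}

\begin{Lem}\label{kernel}
Let $F$ be an operation with zero constant term and linear part $AZB$. If $Bv_0=0$,
then $Fv_0=0$.
\end{Lem}

\begin{proof}
Otherwise let $Y\ne0$ be the lowest homogeneous part of $Fv_0$, of degree $e\ge2$.
Its entries commute. The part of degree $e+1$ of the relation
\[
[(Fv)_i,(Fv_0)_k]=[(Fv)_k,(Fv_0)_i]
\]
is (\ref{cocycle}) for $Y$ with $a=ZBv$. Lemma \ref{liou} with $\varepsilon=0$ gives
$Y=[g_v,AZBv]$ for all $v\in\Omega$.

Fix $v$ and change bases as in Section \ref{ss:free}. Then
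$[\pa_1g_v,\pa_2g_v]=0$. Apply the automorphism $Z\mapsto Z+Z_0$ with $Z_0$ scalar;
it commutes with the $\pa_i$. In degree $4$ we obtain $[\pa_1\ell,\pa_2\ell]=0$,
where $\ell$ is the differential of $\bar g_v$ at $Z_0$. By Lemma \ref{noncomm},
$\ell$ involves only the first column. As $Z_0$ is arbitrary, $\bar g_v$ is a
polynomial in $\bar a$. Subtracting the same polynomial in $a$ from $g_v$, we may
assume $\bar g_v=0$.

With this normalization $g_v$ is unique, by Theorem \ref{local}(1). So it is
homogeneous of degree $-1$ in $v$, and it is polynomial by Lemma \ref{reg}. Hence
$g_v=0$ and $Y=0$, a contradiction.
\end{proof}

Let $r=\rk B$. Write $B=B_1B_2$ with factors of sizes $m\times r$ and $r\times q$,
and choose $B_2'$ with $B_2B_2'=1$. By Lemma \ref{kernel}, $F-D=F'B_2$, where
$F'=(F-D)B_2'$ is an operation with linear part $AZB_1$. So it suffices to prove
parts 1 and 2 of Theorem \ref{main} when $D=0$ and $q=r$. After a change of bases,
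{\bf $ZB$ then consists of the first $r$ columns of $Z$}. We assume this for the
rest of the section.

Let $z(\la)$ be the first column of $Z$ plus $\la$ times the second. Let
$\pi_j:\cM\to\CC[u]$ be the homomorphism sending the $j$-th column to $u$ and the
others to zero.

\subsection{The linearized problem}

\begin{Prop}\label{tangent}
Let $d\ge1$, and let $X$ be a $p\times r$ matrix over $\cM_{d+1}$. Suppose that $Xv$
satisfies (\ref{cocycle}) with $a=ZBv$ for all $v\ne0$. Then there are $g\in\cM_d$
and a scalar matrix $C$, with $C=0$ if $d\ge2$, such that
\begin{enumerate}
\item if $r\ge3$, then $X=AZCZB+[g,AZB]$;
\item if $r=2$, then for some $h_d$ as in (\ref{hseries}), with $h_1=0$,
\[
X\binom1\la=AZCz(\la)+\big[\,g-h_d(\la,z(\la))_-\,,\ Az(\la)\big].
\]
\end{enumerate}
\end{Prop}

\begin{proof}
Lemma \ref{liou} gives $C$ and elements $g_v$. By Theorem \ref{local}(1), $g_v$ is
determined up to adding $s(ZBv)$ with $s\in\CC[u]_d$. We have
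$\pi_j(s(ZBv))=v_j^d\,s(u)$. So on $\Omega_j=\{v_j\ne0\}$ there is a unique choice
$g^j_v$ in $\ker\pi_j$. It is homogeneous of degree $0$ in $v$, and regular on
$\Omega_j$ by Lemma \ref{reg}. On $\Omega_i\cap\Omega_j$,
\[
g^i_v-g^j_v=s^{ij}_v(ZBv),\qquad s^{ij}_v=v_j^{-d}\,\pi_j(g^i_v).
\]
The $s^{ij}$ form a \v Cech cocycle of the sheaf $\mathcal O(-d)\otimes\CC[u]_d$ for
the standard affine cover of $\mathbb P^{r-1}$.

If $r\ge3$, then $H^1(\mathbb P^{r-1},\mathcal O(-d))=0$. So $s^{ij}=s^i-s^j$, with
$s^j$ regular on $\Omega_j$ and homogeneous of degree $-d$. The functions
$g^j_v-s^j_v(ZBv)$ glue to a regular function on $\mathbb P^{r-1}$. It is a
constant $g$.

If $r=2$, put $v=(1,\la)^t$. Then $g^1$ is a polynomial in $\la$, $g^2$ is a
polynomial in $\la^{-1}$, and $g^1-g^2$ is a finite sum $\sum_k\la^ks_k(z(\la))$
with $s_k\in\CC[u]_d$. The terms with $k\ge0$ are polynomials in $\la$, and we
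subtract them from $g^1$. The terms with $k\le-d$ are polynomials in $\la^{-1}$,
and we add them to $g^2$. The commutators with $Az(\la)$ do not change, and now
$g^1-g^2=h_d(\la,z(\la))$ with $h_d$ as in (\ref{hseries}). Taking negative parts
gives $g^2=g-h_d(\la,z(\la))_-$ with $g$ independent of $\la$.
\end{proof}

\subsection{Proof of parts 1 and 2 of Theorem \ref{main}}

Let $F[C,h,g]$ denote the right side of (\ref{form2}) if $r=2$. If $r\ge3$ let it
denote the right side of (\ref{form1}), and take $h=0$. Its quadratic part is
$AZCZB+[g_1,AZB]$.

Suppose we add terms $\delta g\in\cM_d$ and $\delta h$, of degree $d$ in $u$, to $g$
and $h$. By (\ref{rec}), $F[C,h,g]$ does not change in degrees $\le d$. In degree
$d+1$ the change is $[\delta g,AZB]$ if $r\ge3$. If $r=2$, the change applied to
$(1,\la)^t$ is
\begin{equation}\label{var}
\big[\,\delta g-\delta h(\la,z(\la))_-\,,\ Az(\la)\big].
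\end{equation}

{\bf Existence.} The operations $F$ and $F[0,0,1]=AZB$ agree up to degree $1$.
Suppose $F$ and $F[C,h,g]$ agree up to degree $d$, and let $X$ be their difference
in degree $d+1$. For both matrices the entries of the column obtained by applying
them to $v$ commute. Subtract these two relations in degree $d+2$. Only the terms
pairing degree $1$ with degree $d+1$ remain, and they say that $Xv$ satisfies
(\ref{cocycle}). By Proposition \ref{tangent}, $X$ is removed by a choice of $C$
and $g_1$ if $d=1$, and by a change of $g$ and $h$ in degree $d$ if $d\ge2$. In the
limit $F=F[C,h,g]$.

{\bf Uniqueness.} The quadratic part of $\bar F$ determines $C$, by Lemma
\ref{liou}. Suppose two choices of $(h,g)$ first differ in degree $d\ge1$, by
$(\delta h,\delta g)$. Then (\ref{var}) vanishes, with $\delta h=0$ if $r\ge3$. By
Theorem \ref{local}(1), for each $\la\ne0$ there is $s_\la\in\CC[u]_d$ such that
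\[
\delta g-\delta h(\la,z(\la))_-=s_\la(z(\la)).
\]
Apply $\pi_1$ and $\pi_2$. Since $\delta h(\la,\la u)$ contains no negative powers
of $\la$, we get
\[
\pi_1(\delta g)-\delta h(\la,u)=s_\la(u)=\la^{-d}\pi_2(\delta g).
\]
The exponents of $\la$ in $\delta h(\la,u)$ lie strictly between $-d$ and $0$. Hence
$\delta h=0$ and $s_\la=0$, and then $\delta g=0$. \qed

\begin{Cor}\label{aut}
Let $n\ge2$. For $m\ge3$ the continuous automorphisms of $\hM$ are exactly the maps
$Z\mapsto gAZ(1-CZ)^{-1}Bg^{-1}$ with $A,B$ invertible. For $m=2$ they are exactly
the maps $Z\mapsto gA\Phi_h(Z(1-CZ)^{-1}B)g^{-1}$ with $A,B$ invertible.
\end{Cor}

\begin{proof}
A continuous automorphism is the same as an $n\times m$ operation with zero
constant term whose linear part is invertible on $\cM_1$. Such an operation is
nondegenerate.
\end{proof}

\section{Rational operations}\label{s:rat}

It remains to prove that (\ref{form2}) is not rational when $h\ne0$, whatever $g$
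may be. Evaluation on triangular matrices will produce a $1$-form in two variables.
Its differential detects $h$ and does not depend on $g$, and rationality will force
it to be closed.

\subsection{A lemma on rational forms}

\begin{Lem}\label{closed}
Let $\omega=\omega_1\,d\alpha+\omega_2\,d\beta$ be a rational $1$-form on $\CC^2$.
Suppose that
\begin{equation}\label{logder}
(\omega_2-\la\omega_1)(\alpha-\la t,\beta+t)=\chi^{-1}\pa_t\chi
\end{equation}
for some nonzero $\chi\in\CC(\alpha,\beta,\la,t)$. Then $d\omega=0$.
\end{Lem}

\begin{proof}
Regard (\ref{logder}) as a function of $t$ over the algebraic closure of
$\CC(\alpha,\beta,\la)$. It has only simple poles, its residues are integers, and
it vanishes at infinity. For a $1$-form $\eta$ write $\eta[\la]=\eta_2-\la\eta_1$.

Let $f$ be an irreducible polynomial along which $\omega$ has a pole. Write
$\omega=\eta/(f^kf_1)$, with $\eta$ and $f_1$ polynomial and not divisible by $f$.
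The polynomial $f(\alpha-\la t,\beta+t)$ is not constant in $t$. Let $t_0$ be a
root, and put $P_0=(\alpha-\la t_0,\beta+t_0)$. The field $\CC(P_0,\la,t_0)$
contains $\alpha,\beta,\la$, so $\CC(P_0,\la)$ has transcendence degree at least
$2$. Hence a complex polynomial in three variables vanishes at $(P_0,\la)$ only if
it is divisible by $f$.

In particular $f_1$, $\eta[\la]$ and $df[\la]$ do not vanish there. So the pole at
$t_0$ has order $k$, whence $k=1$. The residue is the value of
$\eta[\la]/(f_1\,df[\la])$, and it is an integer $N$. Then $f$ divides
$\eta-Nf_1\,df$, so $\omega-N\,df/f$ has no pole along $f$. This form again
satisfies the hypothesis.

After subtracting finitely many such closed forms we may assume that $\omega$ is
polynomial. Then (\ref{logder}) is a polynomial in $t$ that vanishes at infinity,
so $\omega=0$.
\end{proof}

\subsection{Proof of part 3 of Theorem \ref{main}}

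Let $F$ be rational and of the form (\ref{form2}). Take any $c\in\CC^n$ with
$Ac\ne0$. Choose a scalar row $\xi$ and scalar matrices $B_1',B_2'$ with
$\xi Ac=1$, $B_1'B_1=1$ and $B_2B_2'=1$.

Let $x,y$ be free noncommuting variables. The matrix $Z'=c\,(x,y)B_1'$ has
proportional rows, so it is a Manin matrix. By Corollary \ref{lf} so is
$Z'(1+CZ')^{-1}$. Substitute the latter for $Z$. Then $Z(1-CZ)^{-1}B_1$ becomes
$c\,(x,y)$. The row $\xi(F-D)B_2'$ becomes a pair $(x',y')$ of rational series in
$x,y$, and
\[
x'+\la y'=K(x+\la y)K^{-1},\qquad K=gG^-.
\]
Here $G^-$ is the factor (\ref{birk}) of $G=\exp h(\la,(x+\la y)c)$.

Let $\alpha,\beta$ be the images of $x,y$ in the abelianization. Put
$H=h(\la,(\alpha+\la\beta)c)=\sum_kH_k\la^k$. Then
$\bar K(\alpha,\beta)=\bar g\exp(-H_-)$. We have
$(\pa_\beta-\la\pa_\alpha)H=0$, so
$(\pa_\beta-\la\pa_\alpha)H_-=-\pa_\alpha H_{-1}$. Therefore
\[
(\pa_\beta-\la\pa_\alpha)\log\bar K=\omega_2-\la\omega_1,\qquad\text{where}\quad
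\omega=d\log\bar g+\pa_\alpha H_{-1}\,d\beta .
\]

Now substitute
\[
x=\begin{pmatrix}\alpha-\la t&1\\0&\alpha\end{pmatrix},\qquad
y=\begin{pmatrix}\beta+t&0\\0&\beta\end{pmatrix}.
\]
All series converge over $\CC[\la^{\pm1}][[\alpha,\beta,t]]$, because a product of
$d$ such factors has entries of order at least $d-1$. The matrix $x+\la y$ is a
scalar plus the matrix unit $E_{12}$, and $K$ is upper triangular. So the upper
right entry of $x'+\la y'$ is
\[
\chi=\bar K(\alpha-\la t,\beta+t)/\bar K(\alpha,\beta).
\]
Since $x'$ and $y'$ are rational, $\chi\in\CC(\alpha,\beta,\la,t)$. Its logarithmic
derivative in $t$ is given by (\ref{logder}). Putting $t=0$ shows that
$\omega_2-\la\omega_1$ is rational, hence so are $\omega_1$ and $\omega_2$.

Lemma \ref{closed} now gives $\pa_\alpha^2H_{-1}=0$. But
\[
H_{-1}=\sum_{d\ge2}\ \sum_{j=1}^{d-1}\binom d{j-1}h_{dj}(c)\,
\alpha^{d-j+1}\beta^{j-1}.
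\]
The monomials here are distinct, and each is divisible by $\alpha^2$. So
$h_{dj}(c)=0$ for all $d,j$. This holds for a dense set of vectors $c$, hence
$h=0$. The proof of Theorem \ref{main} is complete. \qed

\section{Conclusion and open questions}

Up to conjugation, the Schur complement is the only nondegenerate rational
operation on Manin matrices. The only further nondegenerate formal operations are
the dressings, and they exist for two columns because
$H^1(\mathbb P^1,\mathcal O(-d))\ne0$ for $d\ge2$. Three questions are left open.

\begin{Quest}
For rational $F$, Theorem \ref{main} produces $g$ as a formal series. Is $g$ itself
rational?
\end{Quest}

\begin{Quest}
Does every degenerate operation factor through a matrix with commuting entries or
through a matrix with one row?
\end{Quest}

\begin{Quest}
What are the operations on the $q$-Manin matrices of \cite{CFRS}? Our proof uses
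all the linear combinations $Zv$ of columns, which are not available when $q\ne1$.
\end{Quest}

\begin{thebibliography}{CFRS}

\bibitem[Be]{Be} G. Bergman, The diamond lemma for ring theory,
Adv. Math. 29 (1978), 178--218.

\bibitem[CSV]{CSV} L. Carlitz, R. Scoville, T. Vaughan, Enumeration of pairs of
sequences by rises, falls and levels, Manuscripta Math. 19 (1976), 211--243.

\bibitem[CF]{CF} A. Chervov, G. Falqui, Manin matrices and Talalaev's formula,
arXiv:0711.2236.

\bibitem[CFR]{CFR} A. Chervov, G. Falqui, V. Rubtsov, Algebraic properties of Manin
matrices 1, arXiv:0901.0235. Statements are quoted from the arXiv version.

\bibitem[CFRS]{CFRS} A. Chervov, G. Falqui, V. Rubtsov, A. Silantyev, Algebraic
properties of Manin matrices II: $q$-analogues and integrable systems,
arXiv:1210.3529.

\bibitem[CD]{CD} A. Connes, M. Dubois-Violette, Yang--Mills algebra,
Lett. Math. Phys. 61 (2002), 149--158.

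\bibitem[ELO]{ELO} A. Efimov, V. Lunts, D. Orlov, Deformation theory of objects in
homotopy and derived categories III: abelian categories, arXiv:math/0702840.

\bibitem[FH]{FH} D. Foata, G.-N. Han, A basis for the right quantum algebra and the
``$1=q$'' principle, J. Algebraic Combin. 27 (2008), 163--172.

\bibitem[HS]{HS} E. Herscovich, A. Solotar, Hochschild and cyclic homology of
Yang--Mills algebras, arXiv:0906.2576.

\bibitem[JLZ1]{JLZ1} N. Jing, Y. Liu, J. Zhang, Quantum algebra of multiparameter
Manin matrices, arXiv:2303.12608.

\bibitem[JLZ2]{JLZ2} N. Jing, Y. Liu, J. Zhang, Quantum super Manin matrices,
arXiv:2510.04119.

\bibitem[Ka]{Ka} Y. Kawamata, Non-commutative Grassmann variety as a moduli space,
arXiv:2505.17383.

\bibitem[Ko]{Ko} M. Konvalinka, A generalization of Foata's fundamental
transformation and its applications to the right-quantum algebra,
arXiv:math/0703203.

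\bibitem[Ma]{Manin} Yu. I. Manin, Quantum groups and non-commutative geometry,
CRM, Universit\'e de Montr\'eal, 1988.

\bibitem[Ne]{Ne} Yu. A. Neretin, Conformal geometry of symmetric spaces and
generalized linear-fractional maps of Krein--Shmul'yan,
Sb. Math. 190 (1999), 255--283.

\bibitem[PP]{PP} A. Polishchuk, L. Positselski, Quadratic algebras,
University Lecture Series 37, Amer. Math. Soc., 2005.

\bibitem[RS]{RS} A. Reyman, M. Semenov-Tian-Shansky, Reduction of Hamiltonian
systems, affine Lie algebras and Lax equations, Invent. Math. 54 (1979), 81--100.

\bibitem[UN]{UN} K. Ueno, Y. Nakamura, Transformation theory for anti-self-dual
equations, Publ. Res. Inst. Math. Sci. 19 (1983), 519--547.

\bibitem[Wa]{Wa} R. S. Ward, On self-dual gauge fields,
Phys. Lett. A 61 (1977), 81--82.

\end{thebibliography}
\end{document}
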